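# Tesler polytopes with arbitrary hook sums: toric h-vectors, volumes and lattice points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros, Morales and Rhoades proved that the h-vector of a Tesler polytope with positive hook sums is Mahonian, and they computed its volume when all hook sums are 1. We extend their h-vector theorem to all nonnegative hook sums, for which the polytope is usually not simple. We compute its toric h-polynomial and all its local g-polynomials, and obtain a product formula for the Chan–Robbins–Yuen polytope. We also bound the volume on both sides, with optimal constants, for all hook sums. Finally, we determine the number of n×n Tesler matrices up to a simply exponential factor.

## 1. Introduction

Throughout, $n\ge2$, $N=n+1$, $d=\binom n2$, and $\mathbf a\in\mathbb Z_{\ge0}^n$ has $a_1>0$. (A leading zero only deletes the first row.) Put
$$s_k=a_1+\dots+a_k,\qquad [m]=1+q+\dots+q^{m-1},\qquad [m]!=[1][2]\cdots[m].$$

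The *Tesler polytope* $\mathrm{Tes}_n(\mathbf a)$ consists of the nonnegative upper triangular $n\times n$ matrices with
$$x_{kk}+\sum_{j>k}x_{kj}-\sum_{i<k}x_{ik}=a_k\qquad(1\le k\le n).$$
It has dimension $d$. We write $\operatorname{vol}$ for normalized volume and $T_n(\mathbf a)$ for the number of integer points. The Chan–Robbins–Yuen polytope is $\mathrm{CRY}_n=\mathrm{Tes}_n(1,0,\dots,0)$.

### 1.1 Previous results

The two main theorems of Mészáros, Morales and Rhoades [MMR, Theorems 1.7 and 1.8] are as follows. If all $a_i>0$, then $\mathrm{Tes}_n(\mathbf a)$ is simple with h-polynomial $[n]!$. For unit hook sums,
$$\operatorname{vol}\mathrm{Tes}_n(1,\dots,1)=\frac{d!\,2^d}{1!\,2!\cdots n!}.\tag{1}$$
To my knowledge, the best results to date are these.

**Faces.** For $n\ge4$, only four of the $2^{n-1}$ zero patterns of $\mathbf a$ give simple polytopes, and [MMR] computes their h-vectors. Dugan [D] computed the f-vector for every $\mathbf a$. For non-simple polytopes the role of the h-vector is played by Stanley's toric h-vector [S], which the f-vector does not determine in general. I know of no earlier formula for it in the non-simple cases, even for $\mathrm{CRY}_n$.

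**Volume.** Zeilberger [Z] proved that $\operatorname{vol}\mathrm{CRY}_n=\prod_{i=0}^{n-2}\mathrm{Cat}(i)$, a product of Catalan numbers. Corteel, Kim and Mészáros [CKM] found product formulas for $(1,1,0,\dots,0)$ and for multigraph variants. For general $\mathbf a$ there is the Lidskii formula [BV], a sum of exponentially many Kostant partition numbers.

**Lattice points.** The bounds $n!\le T_n(1,\dots,1)\le2^d$ of [MMR] were improved by O'Neill [O] and by Leake and Morales [LM]. Balashov, Bulavenko and Molybog [BBM1, BBM2] obtained the first-order asymptotics of $\log T_n(1,\dots,1)$, which has order $n^{3/2}$, and treated other hook sums as well. The capacity bounds of [LM], improved by Leake and Mohammadi Yekta [LY], leave a gap of order $n\log n$ in this logarithm.

### 1.2 New results

For the nonempty faces $F$ of a polytope $P$, the polynomials $g_F$ are defined by $g_P=1$, by $\deg g_F<\frac12\operatorname{codim}F$ for $F\ne P$, and by
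$$q^{\operatorname{codim}F}g_F(1/q)=\sum_{F'\supseteq F}(q-1)^{\dim F'-\dim F}g_{F'}(q).\tag{2}$$
These conditions determine $g_F$ by induction on the codimension. Set
$$h_P(q)=\sum_{F\neq\emptyset}(q-1)^{\dim F}g_F(q).$$
This is the toric h-polynomial of the polar of $P$. For rational $P$ it lists the intersection cohomology Betti numbers of the toric variety of $P$ [S]. If $P$ is simple, then every $g_F=1$, and $h_P$ is the h-polynomial used in [MMR].

**Theorem A.** Let $P=\mathrm{Tes}_n(\mathbf a)$ and $\kappa=\lfloor (n+1)/2\rfloor$. Let $z_1<\dots<z_r$ be the indices $i\le\kappa$ with $a_i=0$.

(i) If $S$ is the set of rows that vanish identically on a nonempty face $F$, then
$$g_F(q)=\prod_{i\in S}[\min(i-1,\,n+1-i)].$$

(ii) For $\varepsilon\in\{0,1\}^r$ put $j_l=\varepsilon_1+\dots+\varepsilon_{l-1}$. Then
$$h_P(q)=[n-r]!\sum_{\varepsilon\in\{0,1\}^r}\ \prod_{l=1}^r
\begin{cases}[z_l-1-j_l]&\text{if }\varepsilon_l=0,\\ q^{\,n+1-z_l-j_l}\,[z_l-l+j_l]&\text{if }\varepsilon_l=1.\end{cases}\tag{3}$$
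This is the inversion generating function of an explicit set of $(n-r)!\prod_{l=1}^r(2z_l-l-1)$ permutations of $\{1,\dots,n\}$. In particular, $h_P\le[n]!$ coefficientwise, and $h_P=[n]!$ if and only if $a_1,\dots,a_\kappa>0$.

(iii) For the Chan–Robbins–Yuen polytope,
$$h_{\mathrm{CRY}_n}(q)=[\kappa-1]!\;[n-\kappa]!\;[\kappa(n+1-\kappa)].$$

(iv) For every $\mathbf a$, $h_P$ is the ordinary h-polynomial of a simple $d$-polytope.

The case $r=0$ contains the Mahonian formula of [MMR]. The case $r=1$, $z_1=2$ gives their other formula, $(1+q^{n-1})[n-1]!$.

For the volume, put $w_i=n-i$ and $W_k=w_1+\dots+w_k$. Take the lower convex hull of the points $(W_k,s_k)$, $0\le k\le n-1$, and let $y_i$ be its slope over $[W_{i-1},W_i]$. Then $0<y_1\le\dots\le y_{n-1}$.

**Theorem B.** For every $\mathbf a$,
$$\frac{d!}{d^d}\prod_{w=1}^{n-1}\frac{w^w}{w!}\ \le\ \frac{\operatorname{vol}\mathrm{Tes}_n(\mathbf a)}{\prod_{i=1}^{n-1}(d\,y_i)^{n-i}}\ \le\ \prod_{i=0}^{n-2}\mathrm{Cat}(i).$$
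Both constants are optimal for every $n$.

The left side is $e^{-O(n\log n)}$ by Stirling's formula, and the right side is at most $4^d$. So the theorem determines $(\operatorname{vol}\mathrm{Tes}_n(\mathbf a))^{1/d}$ within a factor $4+o(1)$, uniformly in $\mathbf a$.

**Theorem C.** For every $\mathbf a$, with an absolute implied constant,
$$\log T_n(\mathbf a)=\sum_{k=1}^n\Big(\pi\sqrt{\tfrac23 s_k}-\tfrac34\log s_k\Big)+O(n+s_n).$$
In particular, uniformly for integers $t\ge1$,
$$\log T_n(t,\dots,t)=\pi\big(\tfrac23\big)^{3/2}t^{1/2}n^{3/2}-\tfrac34\,n\log n+O(nt).$$

For $t=1$, the second term and the $O(n)$ error are new. I claim no priority for the first term. The formula describes the Ehrhart polynomial of $\mathrm{Tes}_n(1,\dots,1)$ for all $t=o(n)$, a range in which its leading term, given by (1), tends to zero.

Theorem A is exact. Theorems B and C are estimates: I do not obtain a product formula for general volumes, or the linear term of $\log T_n(1,\dots,1)$.

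### 1.3 Flows

Let $E=\{(i,j):1\le i<j\le N\}$, with edges directed from $i$ to $j$, so $|E|=d+n$. The *netflow* of $f\in\mathbb R^E_{\ge0}$ at $k$ is $\sum_{j>k}f_{kj}-\sum_{i<k}f_{ik}$. As in [MMR], setting $f_{ij}=x_{ij}$ for $j\le n$ and $f_{iN}=x_{ii}$ identifies $\mathrm{Tes}_n(\mathbf a)$ with the flows having netflows $a_1,\dots,a_n$. Equivalently,
$$\sum_{i\le k<j}f_{ij}=s_k\qquad(1\le k\le n).\tag{4}$$
Call $(i,j)$ *long* if $j-i\ge2$. There are $n-i$ long edges leaving $i$. Equation (4) expresses $f_{k,k+1}$ integrally in terms of long edges, so the long edges are lattice coordinates on the polytope.

## 2. Proof of Theorem A

The guiding idea is to turn the zero hook sums in the first half into small sinks, and those in the second half into small sources. Flow polytopes correspond to toric quiver moduli [H], and Reineke [R] perturbed stability conditions to obtain small resolutions of certain quiver moduli. The proof below is combinatorial and uses neither result.

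### 2.1 Faces and admissible graphs

A vertex $i$ is *positive* if $a_i>0$. A *route* is a directed path from a positive vertex to $N$.

The nonempty faces of $P$ correspond, preserving inclusion, to the supports of flows (compare [MMR, Theorem 2.5]). By path decomposition, these supports are the unions of routes that include a route from each positive vertex. We call them *face graphs*.

Let $F$ have face graph $G$. The set $S$ of vanishing rows is the set of isolated vertices of $G$, and it contains no positive vertex. The other vertices form one connected component. The dimension of $F$ is the cycle rank of $G$, so
$$\dim F=|G|-n+|S|,\qquad \operatorname{codim}F=|E|-|G|-|S|.\tag{5}$$

For any $Z\subseteq\{2,\dots,n\}$, call $A\subseteq E$ *$Z$-admissible* if

- every vertex of $Z$ has an incoming edge in $A$, and
- every vertex outside $Z$ reaches $N$ by a directed path in $A$.

Define
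$$H_n(Z)=\sum_{A\ Z\text{-admissible}}(q-1)^{|A|-n}.$$

"Admissible" alone refers to $Z=\{z_1,\dots,z_r\}$. In an admissible graph every vertex of $Z$ is reachable from a positive vertex. Indeed, we can follow incoming edges backwards, since every vertex $\le\kappa$ is positive or lies in $Z$. The *core* of an admissible graph is the union of its routes. It is a face graph.

Let $E_i\subseteq E$ be the set of edges entering $i$ if $i\le\kappa$, and the set of edges leaving $i$ if $\kappa<i\le n$. These sets are pairwise disjoint, and
$$m_i:=|E_i|=\min(i-1,\,n+1-i).$$

**Lemma 1.** Let $G$ be a face graph with isolated set $S$, and let $G\subseteq A\subseteq E$.

(a) $A$ is admissible if and only if it meets $E_i$ for every $i\in S$.

(b) If $A$ is admissible, its core is $G$ if and only if $A\subseteq G\cup\bigcup_{i\in S}E_i$.

*Proof.* Put $S^-=\{i\in S:i\le\kappa\}=S\cap Z$ and $S^+=S\setminus S^-$.

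(a) The condition is clearly necessary. Suppose it holds. Vertices outside $S$ meet their requirements already in $G$, and vertices of $S^-$ have incoming edges. From a vertex of $S^+$, follow outgoing edges until the path leaves $S^+$. It is then outside $S$, and it can continue to $N$ in $G$.

(b) Suppose the inclusion holds. Every edge of $A$ that starts in $S^-$ ends in $S^-$, so no vertex of $S^-$ reaches $N$. Every edge of $A$ that ends in $S^+$ starts in $S^+$, so no vertex of $S^+$ is reachable from a positive vertex. Thus the routes of $A$ avoid $S$, and the core is $G$.

Conversely, suppose the core is $G$. Every vertex outside $S^+$ is reachable from a positive vertex, and every vertex outside $S^-$ reaches $N$. So each $(i,j)\in A$ with $i\notin S^+$ and $j\notin S^-$ lies on a route, and hence in $G$. ∎

### 2.2 The local polynomials

Put $\gamma_F=\prod_{i\in S}[m_i]$. We show that these polynomials satisfy the conditions defining $g_F$. Since $E$ is a face graph with no isolated vertices, $\gamma_P=1$.

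The sum of $(q-1)^{|B|}$ over the nonempty subsets $B$ of an $m$-set is $(q-1)[m]$. So Lemma 1 and (5) give
$$\sum_{A\text{ admissible with core }G}(q-1)^{|A|-n}=(q-1)^{\dim F}\gamma_F(q).\tag{6}$$
The core of $A$ contains $G$ exactly when $A\supseteq G$. Summing (6) over the faces containing $F$ and using Lemma 1(a), we get
$$\begin{aligned}
\sum_{F'\supseteq F}(q-1)^{\dim F'}\gamma_{F'}(q)
&=\sum_{A\supseteq G\text{ admissible}}(q-1)^{|A|-n}\\
&=(q-1)^{\dim F}\,\gamma_F(q)\,q^{|E|-|G|-\sum_{i\in S}m_i}\\
&=(q-1)^{\dim F}\,q^{\operatorname{codim}F}\,\gamma_F(1/q).
\end{aligned}$$
In the second line, each unconstrained edge contributes a factor $q$. The third line uses (5) and the fact that $\gamma_F$ is palindromic of degree $\sum_{i\in S}(m_i-1)$. This proves (2).

It remains to check the degree bound for $F\ne P$. It is trivial if $S=\emptyset$, so let $p=|S|\ge1$. Exactly $pn-\binom p2$ edges of $E$ meet $S$, and none is in $G$. Since $n-2m_i=|n+2-2i|$, equation (5) gives
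$$\operatorname{codim}F-2\deg\gamma_F\ \ge\ p-\binom p2+\sum_{i\in S}|n+2-2i|.$$
The numbers $n+2-2i$ are distinct integers of the same parity. Hence the $j$-th smallest of their absolute values is at least $j-1$, and the last sum is at least $\binom p2$. The right side is therefore at least $p>0$.

Thus $g_F=\gamma_F$, which proves (i). Summing (6) over all faces gives
$$h_P(q)=H_n(\{z_1,\dots,z_r\}).\tag{7}$$

### 2.3 The global polynomial

We prove by induction on $r$ that $H_n(Z)$ equals the right side of (3) for every $n\ge1$ and every $Z=\{z_1<\dots<z_r\}\subseteq\{2,\dots,n\}$. We allow negative powers of $q$ in this computation.

If $Z=\emptyset$, admissibility says that each vertex $i\le n$ has an outgoing edge. Hence $H_n(\emptyset)=[n]!$.

Now let $z=z_r$ and $Z'=Z\setminus\{z\}$. Let $\mathcal B$ be the family of edge sets in which every vertex outside $Z$ reaches $N$ and every vertex of $Z'$ has an incoming edge. The $Z$-admissible sets are the members of $\mathcal B$ in which $z$ has an incoming edge. The $Z'$-admissible sets are the members in which $z$ has an outgoing edge, because all vertices after $z$ reach $N$.

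Members in which $z$ has edges of both kinds cancel in $H_n(Z)-H_n(Z')$. If $z$ has edges of only one kind, no directed path has $z$ as an interior vertex. Also, no edge at $z$ enters $Z'$. Such a set therefore lies in $\mathcal B$ exactly when deleting $z$ leaves a $Z'$-admissible graph on the remaining $n$ vertices. Hence
$$H_n(Z)=H_n(Z')+\big([z-1]-[n+1-z]\big)\,H_{n-1}(Z').\tag{8}$$

Apply the induction hypothesis to both terms on the right. For a word in $\{0,1\}^{r-1}$ with $j$ ones, replacing $n$ by $n-1$ multiplies its product in (3) by $q^{-j}$. After factoring out this product and $[n-r]!$, it remains to check that
$$[n-r+1]+q^{-j}\big([z-1]-[n+1-z]\big)=[z-1-j]+q^{\,n+1-z-j}[z-r+j].$$
Multiplied by $1-q$, both sides equal $1-q^{z-1-j}+q^{n+1-z-j}-q^{n+1-r}$. With (7), this proves (3).

For the interpretation by permutations, recall that the Lehmer code
$$c_l(\pi)=\#\{m>l:\pi(m)<\pi(l)\}$$
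is a bijection from permutations onto $\prod_{l=1}^n\{0,\dots,n-l\}$, and that $\sum_l c_l$ is the number of inversions. Read $l=1,\dots,r$ in order, and let $j_l$ be the number of earlier indices that were declared high. Declare $l$

- *low* if $c_l\le z_l-2-j_l$,
- *high* if $c_l\ge n+1-z_l-j_l$.

Keep $\pi$ if every $l\le r$ is low or high.

We have $0\le j_l<l<z_l\le\kappa$. So there are $z_l-1-j_l$ low values and $z_l-l+j_l$ high values, separated by $n+2-2z_l\ge1$ forbidden values. The inversion generating function of the kept permutations is therefore (3). Step $l$ offers $2z_l-l-1$ choices, and all permutations are kept exactly when $r=0$. This proves (ii).

For $\mathrm{CRY}_n$ we have $Z=\{2,\dots,\kappa\}$. The set $E$ is partitioned into $n$ classes: $E_2,\dots,E_n$, and the $\kappa(N-\kappa)$ edges $(i,j)$ with $i\le\kappa<j$. A graph is admissible exactly when it meets every class. So (7) gives (iii).

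### 2.4 A simple polytope with the same h-polynomial

Let $\delta=1/(2n)$. Put $b_i=a_i$ for positive $i$, $b_i=-\delta$ for $i\in Z$, and $b_i=\delta$ for the other $i\le n$. Let $Q$ be the polytope of flows with netflows $b_1,\dots,b_n$. We claim that the supports of the points of $Q$ are exactly the admissible graphs.

In such a support, each vertex of $Z$ has an incoming edge. Let $i\le n$ lie outside $Z$, and let $R$ be the set of vertices reachable from $i$. If $N\notin R$, then $\sum_{j\in R}b_j\le0$, because no flow leaves $R$. But this sum is at least $1-n\delta>0$ if $i$ is positive. Otherwise $i>\kappa$, so $R$ avoids $Z$ and the sum is again positive. Hence $i$ reaches $N$.

Conversely, let $A$ be admissible. For each $z\in Z$, send $\delta$ to $z$ from a positive vertex along a path in $A$. Every vertex $i\le n$ outside $Z$ still has positive supply, which we send to $N$ along a path in $A$. The resulting point of $Q$ has connected spanning support $A_0\subseteq A$. Each edge of $A\setminus A_0$ closes an undirected cycle with edges of $A_0$. Pushing small amounts around these cycles gives a point with support $A$. This proves the claim.

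Admissible graphs are connected and spanning, so the face of $Q$ with support $A$ has dimension $|A|-n$. In particular $\dim Q=d$, and each vertex of $Q$ lies on exactly $|E|-n=d$ coordinate hyperplanes. Thus $Q$ is simple, and its h-polynomial is $H_n(Z)=h_P$. This proves (iv) and completes the proof of Theorem A. ∎

## 3. Proof of Theorem B

The lower convex hull lies weakly below all the points, and each maximal linear piece of it joins two of them. Therefore
$$\sum_{i\le k}w_iy_i\le s_k\quad(k\le n-1),\qquad \sum_{i=1}^{n-1}\frac{a_i}{y_i}=\sum_{i=1}^{n-1}w_i=d.\tag{9}$$

**Lower bound.** Use the long edges as coordinates. By (4) and (9), the polytope contains the product over $i\le n-1$ of the simplices
$$\Big\{f_{ij}\ge0:\ \sum_{j\ge i+2}f_{ij}\le w_iy_i\Big\}.$$
Its normalized volume is thus at least $d!\prod_i(w_iy_i)^{w_i}/w_i!$, as claimed.

**Upper bound.** Let $\mathbf w=(n-1,\dots,1,0)$. Let $K(\mathbf v)$ be the number of nonnegative integer flows with netflow $\mathbf v$ on the complete directed acyclic graph with $n$ vertices. The Lidskii formula ([BV]; see also [MMR, §3.1]) states that
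$$\operatorname{vol}\mathrm{Tes}_n(\mathbf a)=\sum_{\mathbf j}\binom d{\mathbf j}\,\mathbf a^{\mathbf j}\,K(\mathbf j-\mathbf w),\tag{10}$$
where $\mathbf j$ runs over the weak compositions of $d$ into $n$ parts.

If $K(\mathbf j-\mathbf w)\neq0$, then $D_k=\sum_{i\le k}(j_i-w_i)\ge0$ for all $k$. This forces $j_n=0$, and summation by parts gives
$$\sum_{i=1}^{n-1}(j_i-w_i)\log y_i=\sum_{k=1}^{n-2}D_k\log\frac{y_k}{y_{k+1}}\le0.\tag{11}$$

Next, $(d,0,\dots,0)-\mathbf j$ has nonnegative partial sums, so it is the netflow of a nonnegative integer flow on the edges $(k,k+1)$. Adding this flow is an injection. Together with (10) for $\mathbf a=(1,0,\dots,0)$, this gives
$$K(\mathbf j-\mathbf w)\le K\big((d,0,\dots,0)-\mathbf w\big)=\operatorname{vol}\mathrm{CRY}_n.$$
By (11), $\mathbf a^{\mathbf j}\le\prod_{i<n}(a_i/y_i)^{j_i}y_i^{w_i}$ in every nonzero term of (10). The multinomial theorem and (9) now yield
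$$\operatorname{vol}\mathrm{Tes}_n(\mathbf a)\le\operatorname{vol}\mathrm{CRY}_n\cdot d^d\prod_{i<n}y_i^{w_i}.$$
Zeilberger's formula gives the upper bound.

**Optimality.** For $\mathrm{CRY}_n$ all $y_i=1/d$, so the upper bound is attained. For $a_i=w_iR^i$ with an integer $R>1$, we have $y_i=R^i$. By the identity in (11), the term $\mathbf j=\mathbf w$ dominates (10) as $R\to\infty$. This term equals the lower bound. ∎

## 4. Proof of Theorem C

### 4.1 An entropy bound

We call a sequence *log-concave* if it is nonnegative, has no internal zeros, and satisfies $u_t^2\ge u_{t-1}u_{t+1}$. A homogeneous polynomial $\sum c_\alpha x^\alpha$ is *denormalized Lorentzian* (DL) if $\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian in the sense of Brändén and Huh [BH]. We use four facts.

1. A bivariate homogeneous polynomial is DL exactly when its coefficients are log-concave [BH, Example 2.26].
2. Products of DL polynomials are DL [BH, Corollary 3.8].
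3. Identifying two variables preserves DL [BLP, Lemma 4.8].
4. Replacing $c_\alpha$ by $\theta(\alpha_i)c_\alpha$, with $\theta$ log-concave, preserves DL.

To verify the fourth, consider this operator on polynomials of degree at most $D$ in each variable. It commutes with normalization, and its symbol is
$$\Big(\sum_{t=0}^D\binom Dt\theta(t)\,x_i^tv_i^{D-t}\Big)\prod_{j\ne i}(x_j+v_j)^D.$$
This is a product of Lorentzian polynomials, so it is Lorentzian [BH, Corollary 2.32]. A homogeneous operator with Lorentzian symbol preserves Lorentzian polynomials [BH, Theorem 3.2].

The next proof follows Gurvits's capacity method [G], as adapted to DL polynomials and flows in [BLP, LM, LY]. The added ingredient is a Gaussian weight. It replaces the factor of order $s_k$ that [LY] loses at each vertex by a standard deviation. Write $\operatorname{Ent}$ for Shannon entropy, with natural logarithms.

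**Lemma 2.** Let $f$ be a random element of $\mathbb Z_{\ge0}^E$ taking finitely many values, with netflows $Y_1,\dots,Y_n$. Suppose that $\mathbb E\,Y_k=a_k$ and $\operatorname{Var}Y_k\le\sigma_k^2$, where $\sigma_k>0$. Then
$$\log T_n(\mathbf a)\ \ge\ \operatorname{Ent}(f)-\frac n2-\sum_{k=1}^n\log\big(1+\sqrt{2\pi}\,\sigma_k\big).$$

*Proof.* Choose $M$ with $f_e\le M$ always. For $\mathbf b\in\mathbb Z^n$, let $\nu(\mathbf b)$ count the elements of $\{0,\dots,M\}^E$ with netflows $\mathbf b$. These numbers are the coefficients of
$$\prod_{(i,j)\in E}\ \sum_{t=0}^Mx_i^tx_j^{M-t},$$
where the exponent of $x_k$ is $b_k+M(k-1)$ for $k\le n$. This polynomial is DL by facts 1 and 2.

Put $\theta_i(t)=e^{-t^2/(2\sigma_i^2)}$, so that $\sum_{t\in\mathbb Z}\theta_i(t)\le1+\sqrt{2\pi}\,\sigma_i$. For $0\le k\le n$ define
$$\Phi_k=\inf_{x_{k+1},\dots,x_n>0}\ \sum_{\mathbf b:\ b_i=a_i\ (i\le k)}\nu(\mathbf b)\prod_{i=k+1}^n\theta_i(b_i-a_i)\,x_i^{b_i-a_i}.$$
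Then $\Phi_n=\nu(\mathbf a)\le T_n(\mathbf a)$.

Fix $k\ge1$ and $x_{k+1},\dots,x_n>0$, and set
$$u_t=\sum_{\substack{\mathbf b:\ b_i=a_i\ (i<k)\\ b_k=a_k+t}}\nu(\mathbf b)\prod_{i=k+1}^n\theta_i(b_i-a_i)\,x_i^{b_i-a_i}.$$
The indicators of $b_i=a_i$ and the displayed weights are log-concave in $b_i$. Apply fact 4 to each of them, and then identify all variables other than the $k$-th. By facts 3 and 1, the finitely supported sequence $(u_t)$ is log-concave.

If $u_0>0$, a supporting line to $\log u_t$ at $0$ gives $x>0$ with $u_tx^t\le u_0$ for all $t$. If $u_0=0$, the support of $u$ lies on one side of $0$, and we let $x$ tend to $0$ or $\infty$. In both cases
$$\inf_{x>0}\sum_tu_t\,\theta_k(t)\,x^t\le\big(1+\sqrt{2\pi}\,\sigma_k\big)u_0.$$
Taking the infimum over $x_{k+1},\dots,x_n$ gives $\Phi_{k-1}\le(1+\sqrt{2\pi}\,\sigma_k)\Phi_k$.

Finally, fix $x_1,\dots,x_n>0$. Write the sum defining $\Phi_0$ as $\sum_\xi\omega(\xi)$ over $\xi\in\{0,\dots,M\}^E$, where $\omega(\xi)>0$ is the weight of the netflows of $\xi$. Jensen's inequality gives
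$$\log\sum_\xi\omega(\xi)\ge\operatorname{Ent}(f)+\mathbb E\log\omega(f)=\operatorname{Ent}(f)-\sum_{k=1}^n\frac{\operatorname{Var}Y_k}{2\sigma_k^2}.$$
The terms involving $\log x_k$ vanish because $\mathbb E\,Y_k=a_k$. Hence $\log\Phi_0\ge\operatorname{Ent}(f)-n/2$, and the lemma follows. ∎

### 4.2 Geometric variables

For $x>0$ put
$$\varphi(x)=-\log(1-e^{-x}),\qquad \mu(x)=\frac1{e^x-1},\qquad \eta(x)=x\mu(x)+\varphi(x).$$
These functions are positive and decreasing, and $\varphi$ is convex. A geometric variable with parameter $x$ takes the value $t\ge0$ with probability $(1-e^{-x})e^{-xt}$. It has mean $\mu(x)$, entropy $\eta(x)$, and variance $1/(4\sinh^2(x/2))\le x^{-2}$.

Uniformly for $0<\lambda\le2$, we have
$$\sum_{l\ge1}\varphi(l\lambda)=\frac{\pi^2}{6\lambda}+\frac12\log\lambda+O(1),\tag{12}$$
$$\frac{\pi^2}{6\lambda}-1\le\sum_{l\ge1}l\lambda\,\mu(l\lambda)\le\frac{\pi^2}{6\lambda},\tag{13}$$
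$$\sum_{l\ge1}(l-1)\,\eta(l\lambda)\le\lambda^{-2}\int_0^\infty x\,\eta(x)\,dx=O(\lambda^{-2}).\tag{14}$$
Estimate (12) follows from the transformation law of Dedekind's eta function:
$$\sum_{l\ge1}\varphi(l\lambda)=\frac{\pi^2}{6\lambda}+\frac12\log\frac\lambda{2\pi}-\frac\lambda{24}+\sum_{l\ge1}\varphi(4\pi^2l/\lambda).$$
The other two are comparisons with integrals. For (13), note that $x\mu(x)$ decreases from $1$ and has integral $\pi^2/6$.

Set $\lambda_k=\pi/\sqrt{6s_k}$. Then $2\ge\lambda_1\ge\dots\ge\lambda_n>0$, and
$$s_k=\frac{\pi^2}{6\lambda_k^2},\qquad \frac{\pi^2}{3\lambda_k}=\pi\sqrt{\tfrac23s_k},\qquad \log\lambda_k=-\tfrac12\log s_k+O(1).$$
So Theorem C says that $\log T_n(\mathbf a)=L+O(n+s_n)$, where
$$L=\sum_{k=1}^n\Big(\frac{\pi^2}{3\lambda_k}+\frac32\log\lambda_k\Big).$$

### 4.3 The upper bound

Put $\Lambda_{ij}=\lambda_i+\dots+\lambda_{j-1}$. By (4), every flow with netflows $\mathbf a$ satisfies $\sum_{e\text{ long}}\Lambda_ef_e\le\sum_k\lambda_ks_k$. Such a flow is determined by its long edges. Summing $\exp(-\sum_{e\text{ long}}\Lambda_ef_e)$ over all nonnegative integer values on the long edges therefore gives
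$$\log T_n(\mathbf a)\le\sum_k\lambda_ks_k+\sum_{e\text{ long}}\varphi(\Lambda_e).$$
For an edge of length $l=j-i$, convexity gives
$$\varphi(\Lambda_{ij})\le\frac1l\sum_{k=i}^{j-1}\varphi(l\lambda_k).$$
For each $k$, at most $l$ edges of length $l$ have $i\le k<j$. Using (12) and $\varphi(\lambda)=-\log\lambda+O(1)$, we obtain
$$\log T_n(\mathbf a)\le\sum_{k=1}^n\Big(\lambda_ks_k+\sum_{l\ge2}\varphi(l\lambda_k)\Big)=L+O(n).$$

### 4.4 The lower bound

For $(i,j)\in E$, let $X_{ij}$ be independent geometric variables with parameters $(j-i)\lambda_i$. Since $\lambda_i\ge\lambda_k$ for $i\le k$, (13) gives
$$\sum_{i\le k<j}\mathbb E\,X_{ij}\le\sum_{l\ge1}l\,\mu(l\lambda_k)\le s_k.$$
Fix a positive integer $M$, and put $X'_e=\min(X_e,M)$ and
$$\delta_k=s_k-\sum_{i\le k<j}\mathbb E\,X'_{ij}\ \ge0.$$
Let $U_k\in\{\lfloor\delta_k\rfloor,\lceil\delta_k\rceil\}$ be random variables with means $\delta_k$, independent of each other and of $X$. Define $f$ by adding $U_k$ to $X'$ on the edge $(k,k+1)$, for each $k$.

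Then $\mathbb E f$ satisfies (4), so $\mathbb E\,Y_k=a_k$. Truncation is 1-Lipschitz, so it does not increase variance, and $\operatorname{Var}U_k\le1/4$. Therefore
$$\operatorname{Var}Y_k\le2\sum_{l\ge1}(l\lambda_k)^{-2}+\tfrac12=2s_k+\tfrac12\le3s_k.$$
Also,
$$\operatorname{Ent}(f)\ge\operatorname{Ent}(f\mid U)=\sum_e\operatorname{Ent}(X'_e),$$
and this sum tends to $\sum_e\operatorname{Ent}(X_e)$ as $M\to\infty$. Lemma 2 with $\sigma_k^2=3s_k$ now gives
$$\log T_n(\mathbf a)\ge\sum_{i=1}^n\sum_{l=1}^{n+1-i}\eta(l\lambda_i)+\sum_{k=1}^n\log\lambda_k-O(n).$$

For each $l$, at most $l-1$ indices $i\le n$ have $l>n+1-i$. Extending the inner sums to all $l\ge1$ thus adds at most $\sum_l(l-1)\eta(l\lambda_n)$, which is $O(s_n)$ by (14). By (12) and (13),
$$\sum_{l\ge1}\eta(l\lambda_i)=\frac{\pi^2}{3\lambda_i}+\frac12\log\lambda_i+O(1).$$
Hence $\log T_n(\mathbf a)\ge L-O(n+s_n)$, which proves the first formula of Theorem C.

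The second formula follows by taking $s_k=tk$, since $\sum_{k\le n}\sqrt k=\frac23n^{3/2}+O(\sqrt n)$ and $\log n!=n\log n+O(n)$. ∎
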